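\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title{Multiplicativity of the perverse filtration for projective morphisms}
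\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Let $f:X\to B$ be a projective morphism from a smooth variety. We bound the amount by which the cup product can raise perversity, with no assumption on the general fiber. If $f$ is flat of relative dimension $d$, the excess is at most $d/2$, and multiplicativity can be tested in codimension less than $d$. Both statements are sharp. Local circle actions improve the bound, and the improved bound contains the multiplicativity theorems for Hilbert schemes of elliptic surfaces and for smooth Ng\^o fibrations. We give necessary and sufficient conditions for multiplicativity for maps to curves, for flat maps with $d\le3$, and for relative Hilbert schemes of locally versal families of planar curves.

\tableofcontents

\section{Introduction}

\subsection{The $P=W$ conjecture and the cup product}
The $P=W$ conjecture of de Cataldo, Hausel and Migliorini \cite{dCHM}, proved for $GL_n$ in \cite{MS,HMMS,MSY}, identifies the perverse filtration of a Hitchin map with the weight filtration of a character variety. Weights are subadditive under cup product, so the same must be true of perversities. Nothing in the definition of the perverse filtration suggests this property, and it already fails for a blow-up.

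\medskip\noindent
Zhang \cite{Z1} established multiplicativity for the Hilbert schemes of fibered projective surfaces with numerically trivial canonical class, and for five series of parabolic Hitchin systems. His method is to estimate the perversity of small diagonals. He later treated all elliptic surfaces \cite{Z2}. Multiplicativity was then proved for compact hyperk\"ahler manifolds in \cite{SY}, for dualizable abelian fibrations by Maulik, Shen and Yin \cite{MSY}, and for Ng\^o fibrations by Wang, Wang and Yu \cite{WWY}; see also \cite[Proposition A.1]{PC}.

\medskip\noindent
These results concern fibrations by abelian varieties. In this paper we take an arbitrary projective morphism and ask when its perverse filtration is multiplicative, where on the base this can fail, and by how much.

\subsection{Perverse filtration}
Varieties are complex, irreducible and quasi-projective. Sheaves are taken in the classical topology. Throughout, $f:X\to B$ is a surjective projective morphism with connected fibers, $X$ is smooth, and
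$$N=\dim X,\qquad b=\dim B,\qquad d=N-b.$$
Put
$$K=Rf_*\Q_X,\qquad K_{\le i}=\ptau_{\le b+i}K,\qquad \cP_i={}^{\mathfrak p}\cH^{b+i}(K)[-b].$$
Thus $\cP_i$ agrees with $R^if_*\Q$ on a dense open set. By the decomposition theorem and the relative hard Lefschetz theorem \cite{BBD}, the perverse sheaves $\cP_i[b]$ are semisimple, and
\begin{equation}\label{dt}
K\cong\bigoplus_i\cP_i[-i],\qquad \cP_i\cong\cP_{2d-i}.
\end{equation}
The supports of their simple summands are called the \emph{supports} of $f$. If $B$ is the only one, $f$ has \emph{full support}.

For an open set $U\subset B$, write $f_U:X_U\to U$ for the restriction of $f$, and let $P_iH^*(X_U)$ be the image of $H^*(U,K_{\le i})$. For equidimensional maps this is the indexing of \cite{Z1}. In general the two differ by a shift.

\begin{definition}
The \emph{excess} $\kappa(f)$ is the least integer $\kappa\ge0$ such that the cup product $K_{\le i}\otimes K_{\le j}\to K$ factors through $K_{\le i+j+\kappa}$ for all $i,j$. We call $f$ \emph{multiplicative} if $\kappa(f)=0$.
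\end{definition}

\noindent
For every open set $U$, including $U=B$, we then have
$$P_iH^*(X_U)\cup P_jH^*(X_U)\subset P_{i+j+\kappa(f)}H^*(X_U).$$

Fix an algebraic Whitney stratification of $B$, with connected strata, on which the cohomology sheaves of $K$ are locally constant. It may be refined at will. For a stratum $Z$, let $c_Z$ be its codimension and $e_Z$ the dimension of the fibers over it. Fix also a relatively ample class $\theta\in H^2(X)$.

\begin{definition}
A \emph{system of circle actions} for $f$ is a subsheaf of sets $\Gamma$ of the direct image of the sheaf of real $C^\infty$ vector fields on $X$, with the following properties. Local sections of $\Gamma$ commute, their flows preserve each fiber of $f$, and their time one flows are the identity.

For $\gamma,\gamma'\in\Gamma_y$, let $\theta_y(\gamma,\gamma')$ be the integral of $\theta$ over an orbit map $(\R/\Z)^2\to X_y$. Let $a(y)$ be the largest $a$ for which there are $\gamma_1,\dots,\gamma_{2a}\in\Gamma_y$ with invertible matrix $(\theta_y(\gamma_p,\gamma_q))$. Put
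$$a_Z=\min_{y\in Z}a(y),\qquad \delta_Z=d-a_Z.$$
\end{definition}

\noindent
One may always take $\Gamma$ to be empty, and then $a_Z=0$ and $\delta_Z=d$.

\subsection{Main results}

\begin{theorem}[Theorem \ref{estimate} and Corollary \ref{numerical}]\label{A}
For every $f$ and every system of circle actions,
$$\kappa(f)\le\max_Z\ \min\{\,c_Z,\ \delta_Z-c_Z+3(e_Z-d)\,\}.$$
If $f$ is equidimensional, then $\kappa(f)\le d/2$. In that case $f$ is multiplicative as soon as it is multiplicative outside a closed algebraic subset of codimension at least $d$.
\end{theorem}

\noindent
Consider the blow-up of a point in $\PP^3$, which is the counterexample given in \cite{Z1}. The exceptional divisor $E$ has perversity $-1$ and $E^2$ has perversity $1$. The bound of Theorem \ref{A} equals $3$, so it is attained. For Hilbert schemes of elliptic surfaces the same bound equals $0$, which proves the multiplicativity theorems of \cite{Z1} without computing the cohomology ring. A finer form of the estimate gives the following criteria.

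\begin{theorem}[Theorem \ref{sufficient}]\label{B}
An equidimensional morphism $f$ is multiplicative in each of the following cases.
\begin{enumerate}
\item $f$ has full support and $d\le4$.
\item The fibers are irreducible and $d\le3$.
\item $f$ has full support, the fibers are irreducible, and $d\le6$.
\item $f$ is flat, and the singular locus of every fiber has dimension at most $d/3$.
\item The fibers are irreducible, and $\delta_Z\le c_Z+2$ for all $Z$.
\end{enumerate}
\end{theorem}

\noindent
The first four cases need no symmetry of the fibers. The last one weakens Ng\^o's $\delta$-regularity condition $\delta_Z\le c_Z$. For small $d$, and over a curve, we determine exactly which maps are multiplicative.

\begin{theorem}[Theorem \ref{criterion}]\label{C}
Let $f$ be flat with smooth base, and suppose that $b=1$ or $d\le3$. Then $f$ is multiplicative if and only if the following intersection numbers vanish over general transversal slices to the strata.
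\begin{enumerate}
\item In codimension one, the products of three classes supported on the central fiber.
\item In codimension two, the products $F\cdot F'\cdot\eta$, where $F,F'$ are components of the central fiber and $\eta$ is a class of degree two that vanishes on the smooth fibers.
\end{enumerate}
\end{theorem}

\noindent
There is also a complete answer, in every dimension, for relative Hilbert schemes of curves. A reduced locally planar curve is \emph{$d$-connected} if $C'\cdot C''\ge d$ whenever it is the union of two nonempty subcurves $C',C''$ without common components.

\begin{theorem}[Theorem \ref{hilb} and Corollary \ref{sharp}]\label{D}
Let $\cC\to B$ be a locally versal family of connected reduced locally planar curves. The relative Hilbert scheme $\cC^{[d]}\to B$ is multiplicative if and only if every curve in the family is $d$-connected.

For all $1\le c<d$, there is such a family for which $\cC^{[d]}\to B$ is multiplicative outside a subvariety of codimension $c$ and has excess exactly $\min\{c,d-c\}$.
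\end{theorem}

\noindent
So the bound of Theorem \ref{A} for flat maps is attained in every codimension and every relative dimension.

\medskip\noindent
As in \cite{Z1}, the proof is an estimate for a small diagonal. Multiplicativity says that integration over $X\subset X^3$ vanishes on a certain compactly supported cohomology group of $B$. We factor this integral through an explicit Koszul complex, whose cohomology vanishes for degree reasons.

Several ingredients come from earlier work. The freeness of the homology action is due to Ng\^o \cite{Ngo}. The idea of combining it with the stalk bound given by relative hard Lefschetz, using modules filtered by perverse truncation, is due to \cite{WWY}. That paper obtains the bound $\max_Z(\delta_Z-c_Z)$ for equidimensional weak abelian fibrations with $N=2b$. Our systems of circle actions are modeled on the F-structures of \cite{CG}, and the Koszul complex is the one familiar from equivariant cohomology \cite{GKM}.

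We do not obtain a necessary and sufficient condition for all morphisms, and we do not know whether the numerical thresholds in Theorem \ref{B} are optimal. We also do not address the stronger question of multiplicative splittings, studied in \cite{MSY2}.

\section{Perverse filtration of the fibers}
\noindent
This section contains the local input. We bound the stalks of the complexes $\cP_i$, describe how circle actions operate on them, and lift these operations to complexes representing the perverse truncations.

\subsection{Stalk estimates}
For $y\in B$, put $H_y=H^*(X_y)$. By \eqref{dt}, the stalk cohomology of $K_{\le i}$ is a subspace $P_iH_y\subset H_y$, and
$$\Gr^P_iH_y^{i+k}=\cH^k(\cP_i)_y.$$
For a stratum $Z$, let $\Sigma_Z$ be the set of pairs $(i,k)$ for which this space is nonzero at the points of $Z$.

\begin{lemma}\label{stalk}
Let $(i,k)\in\Sigma_Z$.
\begin{enumerate}
\item We have $0\le k\le c_Z$. If $k=c_Z$, then $\overline Z$ is a support.
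\item We have $k-i\le2(e_Z-d)$.
\item If $k>0$ and the fibers over $Z$ are irreducible of dimension $d$, then $k-i\le-1$.
\item If $k>0$, $f$ is flat, and the fibers over $Z$ have singular loci of dimension at most $\sigma$, then $k-i\le\sigma+1-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the support condition for intersection complexes. By \eqref{dt}, the pair $(2d-i,k)$ also lies in $\Sigma_Z$. It contributes to $H_y^{2d-i+k}$ for $y\in Z$. Hence $2d-i+k\le2e_Z$, which is (2).

In (3), the space $H^{2d}_y$ has dimension one. Since $IC_B[-b]$ is a summand of $\cP_{2d}$, the pair $(2d,0)$ accounts for all of it. So $2d-i+k<2d$.

For (4), restrict $f$ to an arc through $y$ whose other points lie in the open stratum and have smooth fibers. Let $\Phi=\Cone(\Q_{X_y}\to\psi\Q)$ be the complex of vanishing cycles. Both $\Q_{X_y}[d]$ and $\psi\Q[d]$ lie in ${}^{\mathfrak p}D^{\le0}$, so $\Phi[d]$ does too. As $\Phi$ is supported on the singular locus of $X_y$, we get $H^n(X_y,\Phi)=0$ for $n>d+\sigma$. Thus $H^n_y$ injects into the cohomology of the nearby fiber for $n>d+\sigma+1$. The summands with $k>0$ map to zero there. Hence $2d-i+k\le d+\sigma+1$.
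\end{proof}

\subsection{Circle actions}
From here to the end of Section 3 we use real coefficients. This does not change $\kappa(f)$. Let $\cE_X$ be the complex of sheaves of smooth forms on $X$, so that $f_*\cE_X$ represents $K$. For $\gamma\in\Gamma(U)$ with flow $\varphi_t$, define
$$I_\gamma\omega=\int_0^1\varphi_t^*(\iota_\gamma\omega)\,dt.$$
This is an endomorphism of degree $-1$ of the graded sheaf $f_*\cE_X|_U$. Cartan's formula, the identity $\varphi_1=\mathrm{id}$, and the commutativity of the flows give
\begin{equation}\label{relations}
\mathrm d I_\gamma+I_\gamma\mathrm d=0,\qquad I_\gamma I_{\gamma'}+I_{\gamma'}I_\gamma=0.
\end{equation}

Pullback by the action sends a cohomology class $x$ to $1\otimes x+[dt]\otimes I_\gamma x$. Therefore $I_\gamma$ is a derivation of $H_y$, and $I_\gamma I_{\gamma'}\theta=\pm\theta_y(\gamma,\gamma')$ with a fixed sign. Since $I_\gamma$ comes from a morphism $K|_U\to K|_U[-1]$, it maps $P_iH_y$ to $P_{i-1}H_y$. In the same way, cup product with $\theta$ maps $P_iH_y$ to $P_{i+2}H_y$.

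Give $H_y^{\otimes3}$ the tensor product filtration, and put $M=\Gr^P(H_y^{\otimes3})$. The diagonal circle action induces the operator
$$I_\gamma\otimes1\otimes1+1\otimes I_\gamma\otimes1+1\otimes1\otimes I_\gamma$$
on $H_y^{\otimes3}$ and on $M$. We again call it $I_\gamma$.

\begin{lemma}\label{free}
Let $y\in Z$, and let $\gamma_1,\dots,\gamma_{2a}\in\Gamma_y$ have invertible matrix $(\theta_y(\gamma_p,\gamma_q))$. Then $a\le e_Z$, and $M$ is free over the exterior algebra on the operators $I_p=I_{\gamma_p}$. If $M/\sum_pI_pM$ is nonzero in perversity $m$ and degree $n$, then there are three pairs $(i_\nu,k_\nu)\in\Sigma_Z$ such that
$$m=2a+\sum_\nu i_\nu,\qquad n=2a+\sum_\nu(i_\nu+k_\nu).$$
\end{lemma}

\begin{proof}
Cup product with $I_p\theta\in H^1_y$ is the commutator of $I_p$ with cup product by $\theta$. So it raises perversity by at most one. Choose linear combinations $\beta_q$ of the classes $I_p\theta$ such that $I_p\beta_q$ is $1$ for $p=q$ and $0$ otherwise. Applying $I_1\cdots I_{2a}$ shows that $\beta_1\cdots\beta_{2a}\ne0$. Hence $a\le e_Z$.

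Let $J_q$ be multiplication by $\beta_q\otimes1\otimes1$. It induces an operator on $M$ that raises perversity by one. The $J_q$ anticommute, and $I_pJ_q+J_qI_p$ is $1$ for $p=q$ and $0$ otherwise. Thus $M$ is a module over the Clifford algebra $\operatorname{End}(\bigwedge\R^{2a})$. It is therefore a sum of copies of $\bigwedge\R^{2a}$, each free of rank one over the algebra generated by the $I_p$. It follows that $I_1\cdots I_{2a}$ embeds $M/\sum I_pM$ in $M$. This map lowers both perversity and degree by $2a$, which gives the last assertion.
\end{proof}

\subsection{Functoriality of the truncations}
Let $T$ be a stratified variety and $V$ a sheaf of real vector spaces on $T$. By a \emph{$V$-tower} we mean a family $(E_m)_{m\in\Z}$ of bounded below complexes of sheaves, together with maps $V\otimes E_m\to E_{m-1}$ of degree $-1$, written $v\otimes x\mapsto I_vx$, that satisfy \eqref{relations}. A single complex $E$ with such operators defines a constant tower.

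\begin{lemma}\label{tower}
Let $E$ be a constant $V$-tower whose cohomology is bounded and constructible for the stratification. There is a morphism of $V$-towers $(E_m)\to E$ such that $E_m\to E$ represents $\ptau_{\le m}E\to E$ for every $m$.
\end{lemma}

\begin{proof}
Restriction to open sets, direct image from open sets, shifts, mapping cones and the Godement resolution $\mathcal G$ all carry $V$-towers to $V$-towers, with the usual signs.

We need one more operation. For a closed embedding $i:Z\to T$ and a complex $L$, put
$$\tau^Z_{\le n}L=\ker\bigl(L\to i_*(i^*L/\tau_{\le n}i^*L)\bigr).$$
An operator of degree $-1$ that anticommutes with the differentials maps $\tau_{\le n}$ into $\tau_{\le n-1}$. Hence, if $(L_m)$ is a $V$-tower, so is $(\tau^Z_{\le m-\dim Z}L_m)$.

Now use induction on the number of strata. Let $Z$ be a closed stratum and $j:U\to T$ its complement. Let $(E'_m)\to E|_U$ be the tower already constructed on $U$. Define
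$$Q_m=\Cone(E'_m\to E|_U),\qquad L_m=\Cone(E\to j_*\mathcal GQ_m)[-1],\qquad E_m=\tau^Z_{\le m-\dim Z}L_m.$$
These are $V$-towers, and $(E_m)$ maps to $E$. The formulas are those for the truncation functor of a glued $t$-structure; see the proof of \cite[Th\'eor\`eme 1.4.10]{BBD}.
\end{proof}

\section{Perversity of the small diagonal}
\noindent
We first express $\kappa(f)$ in terms of integration over the small diagonal of $X^3$. We then prove the main estimate.

\subsection{Triple products}
Let $\Delta:B\to B^3$ be the diagonal. External products of perverse sheaves are perverse, so
$$A_m:=\Delta^*\,\ptau_{\le3b+m}K^{\boxtimes3}\cong\bigoplus_{i+j+l\le m}\cP_i\otimes\cP_j\otimes\cP_l\,[-i-j-l].$$
The cup product $A_m\to K^{\otimes3}\to K$ and integration over $X$ give a linear form
$$t_m:H^{2N}_c(B,A_m)\longrightarrow H_c^{2N}(X)=\R.$$

\begin{lemma}\label{dual}
For $\kappa\ge0$, we have $\kappa(f)\le\kappa$ if and only if $t_{2d-\kappa-1}=0$.
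\end{lemma}

\begin{proof}
Let $\omega_B$ be the dualizing complex and $\mathbb D$ the Verdier duality functor. Cup product and the trace $K\to\omega_B[-2N]$ induce an isomorphism $K\cong\mathbb DK[-2N]$. It identifies $\ptau_{>b+p}K$ with $\mathbb D(K_{\le2d-p-1})[-2N]$. Hence $K_{\le i}\otimes K_{\le j}\to K$ factors through $K_{\le i+j+\kappa}$ if and only if
$$K_{\le i}\otimes K_{\le j}\otimes K_{\le l}\to K\to\omega_B[-2N]$$
is zero for $l=2d-\kappa-1-i-j$. This holds for all $i,j$ if and only if $A_{2d-\kappa-1}\to\omega_B[-2N]$ is zero. Finally, $\operatorname{Hom}(A_m,\omega_B[-2N])$ is the dual of $H^{2N}_c(B,A_m)$, and the morphism above corresponds to $t_m$.
\end{proof}

\subsection{The main estimate}
For a stratum $Z$, define
\begin{equation}\label{kZ}
\kappa_Z=\max\ \Bigl\lfloor\min\Bigl\{\sum_\nu k_\nu-2c_Z,\ \ \delta_Z-c_Z+\frac12\sum_\nu(k_\nu-i_\nu)\Bigr\}\Bigr\rfloor,
\end{equation}
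where the maximum runs over all choices of three pairs $(i_\nu,k_\nu)\in\Sigma_Z$.

\begin{theorem}\label{estimate}\leavevmode
\begin{enumerate}
\item If $\kappa\ge0$ is an integer with $\kappa\ge\kappa_Z$ for all strata $Z$, then $\kappa(f)\le\kappa$.
\item Take $\Gamma$ empty, and let $U$ be a nonempty open union of strata. If $\kappa\ge\kappa(f_U)$, and $\kappa\ge\kappa_Z$ for all strata outside $U$, then $\kappa(f)\le\kappa$.
\end{enumerate}
\end{theorem}

\noindent
The proof uses the following complex. Triples of local sections of $\Gamma$ give commuting circle actions on $X^3$ over open subsets of $B^3$. The sheaf of vector spaces freely generated by these triples acts on $E=(f^3)_*\cE_{X^3}$ through the operators $I$. Let $(E_m)$ be the tower of Lemma \ref{tower}, and put $\cA_m=\Delta^{-1}E_{3b+m}$. This complex represents $A_m$.

Let $V=\R[\Gamma]$ be the sheaf of vector spaces freely generated by the sheaf of \emph{sets} $\Gamma$. We use it because $I_\gamma$ is not additive in $\gamma$ on the level of forms. Through $\gamma\mapsto(\gamma,\gamma,\gamma)$, the family $(\cA_m)$ is a $V$-tower. Set
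$$C_m=\bigoplus_{r\ge0}\Sym^rV\otimes\cA_{m+r}[2r],$$
with differential $\mathrm d+\partial$, where
$$\partial(v_1\cdots v_r\otimes x)=\sum_pv_1\cdots\widehat{v_p}\cdots v_r\otimes I_{v_p}x.$$
By \eqref{relations}, this is a complex. It contains $\cA_m$ as the subcomplex with $r=0$. It is unbounded below, which causes no difficulty because $\Gamma_c$ has finite cohomological dimension.

\begin{lemma}\label{extend}
The form $t_m$ factors through $H^{2N}_c(B,C_m)$.
\end{lemma}

\begin{proof}
Restriction of forms to the small diagonal gives maps $\cA_m\to f_*\cE_X$. They represent the cup product and commute with the operators $I_v$. So they extend to a map of complexes
$$C_m\longrightarrow D:=\bigoplus_{r\ge0}\Sym^rV\otimes f_*\cE_X[2r],$$
where $D$ also has differential $\mathrm d+\partial$. The terms of $D$ admit partitions of unity on $B$, so its compactly supported sections compute $H_c^*(B,D)$. The summands with $r\ge1$ lie in degrees at most $2N-2$. Hence $D$ agrees with $f_*\cE_X$ in degrees at least $2N-1$, and $H^{2N}_c(X)\to H^{2N}_c(B,D)$ is an isomorphism.
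\end{proof}

\begin{lemma}\label{koszul}
Let $y\in Z$, and suppose that $\cH^n(C_m)_y\neq0$. Then there are three pairs $(i_\nu,k_\nu)\in\Sigma_Z$ with
$$n\le m+\sum_\nu k_\nu\qquad\text{and}\qquad n\le2m-2a_Z+\sum_\nu(k_\nu-i_\nu).$$
\end{lemma}

\begin{proof}
Filter the stalk of $C_m$ by $r$. This increasing filtration is bounded below and exhaustive, so its spectral sequence converges. Its first page is the complex
$$\Bigl(\bigoplus_r\Sym^rV_y\otimes P_{m+r}(H_y^{\otimes3})[2r],\ \partial\Bigr),$$
which must therefore have cohomology in degree $n$.

Filter this complex by replacing $m$ with the integers $m'\le m$. This filtration is finite in each degree. Its graded pieces are the parts of perversity $m'$ of the Koszul complex $(\Sym V_y\otimes M,\partial)$, where $V_y$ is given perversity $-1$ and degree $-2$. So the Koszul complex has cohomology in degree $n$ and some perversity $m'\le m$.

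Let $a=a(y)$ and choose $\gamma_1,\dots,\gamma_{2a}$ as in Lemma \ref{free}. Write $V_y=W\oplus W'$, where $W$ is their span. As $M$ is free over $\bigwedge W$, the complex $\Sym W\otimes M$ is a resolution of $M/\sum I_pM$. Filtering by the degree in $W'$, we see that the Koszul cohomology is a bigraded subquotient of $\Sym W'\otimes(M/\sum I_pM)$. By Lemma \ref{free}, there are $r\ge0$ and three pairs in $\Sigma_Z$ such that
$$m'=2a+\sum i_\nu-r,\qquad n=2a+\sum(i_\nu+k_\nu)-2r.$$
Consequently
$$n=m'+\sum k_\nu-r=2m'-2a+\sum(k_\nu-i_\nu).$$
Both inequalities follow, since $m'\le m$, $r\ge0$ and $a\ge a_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Put $m=2d-\kappa-1$, and let $Z$ be a stratum with $\kappa_Z\le\kappa$. Suppose that $\cH^n(C_m)$ is nonzero at a point of $Z$ for some $n\ge2d+2c_Z$. The inequalities of Lemma \ref{koszul} then give
$$\kappa+1\le\sum k_\nu-2c_Z,\qquad\kappa+1\le\delta_Z-c_Z+\tfrac12\sum(k_\nu-i_\nu).$$
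This contradicts \eqref{kZ}. So $C_m|_Z$ has cohomology sheaves only in degrees less than $2d+2c_Z=2N-2\dim Z$. No sheaf on $Z$ has compactly supported cohomology above degree $2\dim Z$. Hence
$$H_c^{2N}(Z,C_m)=0.$$

In case (1), this holds for all strata, so $H^{2N}_c(B,C_m)=0$. By Lemma \ref{extend}, $t_m=0$.

In case (2), we have $C_m=\cA_m$, and $H_c^{2N}(B\setminus U,A_m)=0$. So $H^{2N}_c(U,A_m)\to H^{2N}_c(B,A_m)$ is surjective. The form $t_m$ vanishes on its image, by Lemma \ref{dual} applied to $f_U$. Again $t_m=0$.

In both cases Lemma \ref{dual} completes the proof.
\end{proof}

\begin{corollary}\label{numerical}
Theorem \ref{A} holds.
\end{corollary}

\begin{proof}
By Lemma \ref{stalk}(1) and (2),
\begin{equation}\label{simple}
\kappa_Z\le\min\{c_Z,\ \delta_Z-c_Z+3(e_Z-d)\}.
\end{equation}
On the open stratum the right side is $0$, because $a_Z\le d$. So Theorem \ref{estimate}(1) gives the inequality of Theorem \ref{A}.

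If $f$ is equidimensional and $\Gamma$ is empty, the right side is $\min\{c_Z,d-c_Z\}$. This is at most $d/2$, and at most $0$ when $c_Z\ge d$. For the last assertion, refine the stratification so that the given closed subset is a union of strata, and apply Theorem \ref{estimate}(2).
\end{proof}

\section{Criteria for multiplicativity}
\noindent
In this section $f$ is equidimensional. We derive sufficient conditions from Theorem \ref{estimate}, compute the remaining obstructions when $b=1$ or $d\le3$, and specialize to abelian fibrations.

\subsection{Sufficient conditions}

\begin{theorem}\label{sufficient}
The morphism $f$ is multiplicative if each stratum $Z$ of positive codimension satisfies at least one of the following conditions.
\begin{enumerate}
\item[(a)] $\delta_Z\le c_Z$.
\item[(b)] $\overline Z$ is not a support, and $c_Z\le3$.
\item[(c)] The fibers over $Z$ are irreducible, and $\delta_Z\le c_Z+2$.
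\item[(d)] $f$ is flat, and the fibers over $Z$ have singular loci of dimension at most $\sigma$, where $3\sigma\le d+2c_Z-2$.
\end{enumerate}
In particular, Theorem \ref{B} holds.
\end{theorem}

\begin{proof}
By Theorem \ref{estimate} and \eqref{simple}, it suffices to exclude $\kappa_Z\ge1$ for strata with $c_Z\ge1$. Suppose that three pairs in $\Sigma_Z$ satisfy
$$\sum k_\nu\ge2c_Z+1,\qquad \delta_Z-c_Z+\tfrac12\sum(k_\nu-i_\nu)\ge1.$$
Since $k_\nu\le c_Z$, the first inequality forces all three $k_\nu$ to be positive. We apply Lemma \ref{stalk}. In case (b), we have $\sum k_\nu\le3c_Z-3\le2c_Z$, which contradicts the first inequality. In cases (a), (c) and (d), the left side of the second inequality is at most
$$0,\qquad 2-\tfrac32,\qquad d-c_Z+\tfrac32(\sigma+1-d)\le\tfrac12,$$
respectively. This is again a contradiction.

In Theorem \ref{B}, case (1) follows from (b) for $c_Z\le3$ and from (a) for $c_Z\ge4$. Case (3) follows in the same way from (b) and (c). Cases (2) and (5) follow from (c), and case (4) follows from (d).
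\end{proof}

\subsection{Maps to curves and fibers of dimension at most three}
Assume that $B$ is smooth. Near a point of a stratum $Z$, choose a holomorphic submersion $\pi$ retracting $B$ onto $Z$. Choose a regular value $y\in Z$ of $\pi\circ f$, and let $S$ be a small ball around $y$ in $\pi^{-1}(y)$. Then $X_S=f^{-1}(S)$ is a manifold of dimension $d+c_Z$, and $H^*(X_S)=H_y$. We call the elements of $H^*(X_S,X_S\setminus X_y)$ \emph{vertical classes}. A product with a vertical factor has compact support, so it can be integrated over $X_S$.

\begin{theorem}\label{criterion}
Suppose that $b=1$ or $d\le3$, and choose a slice $S$ as above for each stratum of codimension one or two. Then $f$ is multiplicative if and only if both of the following hold.
\begin{enumerate}
\item If $c_Z=1$, then $\int_{X_S}x\,x'x''=0$ for all vertical classes $x,x',x''$.
\item If $c_Z=2$, then $\int_{X_S}[F]\,[F']\,\eta=0$ for all irreducible components $F,F'$ of $X_y$ and all $\eta\in H^2(X_S)$ that vanish on the smooth fibers.
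\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cP_i=\bigoplus_Z\cP_{i,Z}$, where $\cP_{i,Z}$ is the sum of the simple summands with support $\overline Z$. Then $A_{2d-1}$ is a direct sum of shifted triple tensor products of these complexes. By Lemma \ref{dual}, we must decide when $t=t_{2d-1}$ vanishes on all of them.

\medskip\noindent
Step 1. On the slice to $Z$, the complexes $\cP_{i,Z}$ are supported at $y$. So their cohomology consists of vertical classes, which we call special. The other summands restrict to sums of intersection complexes with positive-dimensional support. For these, the cohomology with support at $y$ lies in degrees greater than $c_Z$, and the stalk lies in degrees less than $c_Z$. Hence every vertical class has the same image in $H^*(X_S)$ as a special one. A product with at least two vertical factors depends only on these images. Thus (1) may be tested on special classes. The same is true of (2), since for $c_Z=2$ the classes $[F]$ span the vertical classes of degree four.

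Suppose that $Z$ is closed in an open union of strata $U$. Let $T$ be a summand of $A_{2d-1}|_U$ that is supported on $Z$ and has stalks in degrees at most $2d+2c_Z$. Then
$$H^{2N}_c(U,T)=H_c^{2\dim Z}(Z,\cH^{2d+2c_Z}T).$$
This group is spanned by the classes $u\otimes[y]$, where $u\in\cH^{2d+2c_Z}(T)_y\subset H_y^{\otimes3}$. Since $(\pi f)^*[y]=[X_S]$, the value of $t$ on such a class is the integral over $X_S$ of the cup product of $u$.

\medskip\noindent
Step 2. Let $U_1$ be the union of the strata of codimension at most one. Over $U_1$, a summand of $\cP_i$ with full support is a sheaf in degree $0$. The other summands are local systems on divisors, placed in degree $1$.

A summand of $A_{2d-1}$ with a factor of full support therefore has stalks in degrees at most $2d-1$ on the open stratum, and at most $2d+1$ on the divisors. Its group $H^{2N}_c$ vanishes. Step 1 applies to the remaining summands. They give all products of three special classes of total degree $2d+2$. Hence $f_{U_1}$ is multiplicative if and only if (1) holds. This settles the case $b=1$.

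\medskip\noindent
Step 3. Let $d\le3$ and assume (1). By Theorem \ref{A}, we may remove the strata of codimension at least three. Let $c_Z=2$. Every $(i,k)\in\Sigma_Z$ satisfies $k\le\min\{i,2\}$. So the inequalities
$$\sum i_\nu\le2d-1,\qquad\sum(i_\nu+k_\nu)\ge2d+4$$
force $d=3$, and force the three pairs to be $(2,2),(2,2),(1,1)$ in some order. Up to a permutation of the factors, such stalks occur only in $\cP_{2,Z}\otimes\cP_{2,Z}\otimes\cP_1[-5]$.

For all summands not of this form, $H_c^{2N}$ is spanned by classes from $U_1$, so $t$ vanishes on it. On the summands of this form, Step 1 identifies $t$ with the product of two special classes of degree four and a class $\eta\in\cH^1(\cP_1)_y$. Finally, $\cH^2(\cP_0)_y=0$ by Lemma \ref{stalk}(2), and $\cH^0(\cP_2)_y$ injects into the cohomology of a nearby smooth fiber. Thus $\cH^1(\cP_1)_y$ is exactly the space of classes $\eta$ allowed in (2).
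\end{proof}

\begin{example}
For $d=2$, condition (2) holds for degree reasons. So a flat family of surfaces is multiplicative if and only if $D\cdot D'\cdot D''=0$ for all components $D,D',D''$ of the central fibers of the one-dimensional slices. This holds if the fibers are irreducible in codimension one. It fails if one of these fibers is a reduced simple normal crossing divisor with a triple point, as in a projective type III Kulikov degeneration of K3 surfaces.
\end{example}

\subsection{Abelian fibrations}
Let $G\to B$ be a smooth commutative group scheme of finite type with connected fibers. Suppose that it acts on $X$ over $B$ with affine stabilizers. Let $\delta(y)$ be $d$ minus the dimension of the maximal abelian quotient of $G_y$. This is a constructible function on $B$.

\begin{corollary}\label{abelian}
The morphism $f$ is multiplicative in each of the following cases.
\begin{enumerate}
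\item $\codim\{\delta\ge j\}\ge j$ for all $j$.
\item The fibers are irreducible, and $\codim\{\delta\ge j\}\ge j-2$ for all $j$.
\item $f$ has full support, and $\codim\{\delta\ge j\}\ge j$ for all $j\ge5$.
\end{enumerate}
\end{corollary}

\begin{proof}
The exponential map $\operatorname{Lie}(G)\to G$ is a local isomorphism over $B$. So every element of its kernel $H_1(G_y,\Z)$ at $y$ extends to a local section of the kernel. The vector fields defined by these sections form a system of circle actions.

An orbit map $G_y\to G_y\cdot x$ is affine, so $\theta$ pulls back to an ample class on $G_y$. An ample class on a connected commutative algebraic group defines an alternating form on $H_1$ whose radical is the $H_1$ of the affine part \cite{AF}. Hence $d-a(y)\le\delta(y)$. Refine the stratification so that $\delta$ is constant on strata, and apply Theorem \ref{sufficient}.
\end{proof}

\noindent
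Case (1) is the theorem for Ng\^o fibrations recalled in the introduction. Cases (2) and (3) allow fibrations that are not $\delta$-regular. For instance, let $Y\to\PP^1$ be an elliptic surface with a section whose singular fibers are irreducible and nodal. Blowing up the diagonal in $Y\times_{\PP^1}Y$ gives a small resolution. It is an abelian surface fibration with irreducible fibers, so it is multiplicative by Theorem \ref{B}(2). Its singular fibers have toric rank two and occur in codimension one.

\section{Applications to Hilbert schemes}
\noindent
We first recover Zhang's theorem from the main estimate. We then treat relative Hilbert schemes of curves, which also show that the estimate is sharp.

\subsection{Hilbert schemes of elliptic surfaces}

\begin{corollary}[cf.\ \cite{Z1,Z2}]
Let $g:Y\to C$ be a proper genus one fibration from a smooth surface onto a smooth curve. Then $Y^{[n]}\to C^{(n)}$ is multiplicative.
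\end{corollary}

\begin{proof}
The map is equidimensional with $b=d=n$. Let $y=\sum n_jp_j$, with distinct points $p_j$, and choose disjoint discs $D_j$ around them. Circle actions on the surfaces $g^{-1}(D_j)$ by fiber-preserving holomorphic automorphisms induce circle actions on $Y^{[n]}$ over a neighborhood of $y$. They act by translations on the smooth fibers of $g$, so they commute. Let $\Gamma$ be the resulting system.

Suppose that $l$ of the points $p_j$ have smooth fibers. The product of the corresponding $l$ elliptic curves acts on the fiber over $y$ with finite stabilizers, and the pullback of $\theta$ by an orbit map is ample. Each of its circle subgroups comes from $\Gamma_y$. Hence $a(y)\ge l$. The locus with a given value of $l$ has dimension at most $l$. After refining the stratification, we get $a_Z\ge\dim Z$, that is, $\delta_Z\le c_Z$.
\end{proof}

\subsection{Relative Hilbert schemes of planar curves}
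Let $\cC\to B$ be a flat projective family of connected reduced locally planar curves over a smooth variety. Assume that it is \emph{locally versal}: at each $y\in B$, the map to the product of the miniversal deformation spaces of the singularities of $\cC_y$ is smooth. Let $B'\subset B$ be the open set of integral curves, and let $f:\cC^{[d]}\to B$ be the relative Hilbert scheme, with $d\ge1$. We use the following known facts.

\begin{enumerate}
\item[(i)] The variety $\cC^{[d]}$ is smooth, and $f$ is flat with connected fibers of dimension $d$ \cite{Sh,MSV}.
\item[(ii)] The locus where the sum of the $\delta$-invariants of the singularities is at least $j$ has codimension at least $j$ \cite{DH}.
\item[(iii)] The relative compactified Jacobian $\overline J\to B'$, in any degree, is projective and flat with integral fibers, and $\overline J$ is smooth \cite{AIK,AK,FGvS}.
\item[(iv)] The morphism $f_{B'}$ has full support \cite{MY,MiS}.
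\item[(v)] For a smooth connected projective curve $C$, the ring $H^*(C^{(d)})$ is generated by the pullback of the cohomology of the Jacobian and by the class $x$ of the divisor $p+C^{(d-1)}$. Moreover $x^d\ne0$ \cite{Mac}.
\end{enumerate}

\begin{theorem}\label{hilb}
The morphism $f$ is multiplicative if and only if every curve $\cC_y$ is $d$-connected.
\end{theorem}

\noindent
We need two lemmas. For a line bundle $L$ on $\cC$, let $\xi_L\in H^2(\cC^{[d]})$ be the first Chern class of the norm of $L$ along the universal subscheme. On a smooth fiber it restricts to $(\deg L)\,x$.

\begin{lemma}\label{integral}
The morphism $f_{B'}$ is multiplicative.
\end{lemma}

\begin{proof}
We work over $B'$. The group scheme $\operatorname{Pic}^0$ acts on $\overline J$. A line bundle that fixes a torsion-free sheaf of rank one is trivial on the normalization of the curve, so the stabilizers are affine. By (ii), (iii) and Corollary \ref{abelian}(1), the morphism $\overline J\to B'$ is multiplicative; compare \cite{MSY}. Let $K^J$ be the derived direct image of its constant sheaf.

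Let $u:\cC^{[d]}\to\overline J$ be the Abel map, and put $\xi=\xi_L$ for a relatively ample $L$. The morphism
$$\sum_{r=0}^d\xi^r\cup u^*:\ \bigoplus_{r=0}^dK^J[-2r]\longrightarrow K$$
is surjective on perverse cohomology over a dense open set, by (v). By (iv), it is surjective on perverse cohomology everywhere. Its truncations
$$\bigoplus_rK^J_{\le i-2r}[-2r]\longrightarrow K_{\le i}$$
therefore have sections. Indeed, both sides are semisimple complexes, so there is a morphism in the opposite direction inducing a section on each perverse cohomology sheaf. The resulting endomorphism of $K_{\le i}$ is an isomorphism.

It now suffices to check the product on the summands $K^J_{\le i-2r}[-2r]$ and $K^J_{\le j-2s}[-2s]$. Since $u^*$ respects cup products and $\overline J\to B'$ is multiplicative, this product factors through $K^J_{\le i+j-2r-2s}[-2r-2s]$. That complex lies in ${}^{\mathfrak p}D^{\le b+i+j}$, so its map to $K$ factors through $K_{\le i+j}$.
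\end{proof}

\begin{lemma}\label{lower}
Suppose that some fiber of $\cC\to B$ is a union of two smooth connected curves meeting transversally in $c<d$ points. Then $\kappa(f)\ge\min\{c,d-c\}$.
\end{lemma}

\begin{proof}
Near this fiber, the smoothing parameters of the $c$ nodes are part of a coordinate system on $B$. Let $Z$ be their common zero locus. The nearby curves outside $Z$ are integral. Let $U$ be a small ball around a general point $y\in Z$. Then $H^k(U,\cP_i)=\cH^k(\cP_i)_y$ vanishes for $k>c$. Hence
\begin{equation}\label{floor}
P_iH^n(X_U)=0\quad\text{for }i<n-c.
\end{equation}

Write $\cC_y=C_1\cup C_2$. Choose holomorphic sections $p_1,p_2$ over $U$ through smooth points of $\cC_y$ lying on $C_1$ and $C_2$, respectively. Put
$$\eta=\xi_{\mathcal O(p_1-p_2)}\in H^2(X_U).$$
On $C_1^{(d)}\subset X_y$ this class restricts to $x$, so $\eta^d\neq0$. On the smooth fibers it vanishes, so its component in $H^0(U,\cP_2)$ is zero. Thus $\eta\in P_1H^2(X_U)$.

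We claim that $\eta^r\in P_rH^{2r}(X_U)$ for $1\le r\le c$. By Lemma \ref{integral}, this holds after restriction to $U\setminus Z$. So the components of $\eta^r$ in $H^k(U,\cP_{2r-k})$ with $k<r$ restrict to zero there. For $k<c$, the cosupport condition gives $H^k_Z(U,\cP_i)=0$, and restriction is injective. The claim follows.

Let $s=\min\{c,d-c\}$. Then $\eta^c\in P_c$ and $\eta^s\in P_s$. Their product is nonzero and has degree $2c+2s$. By \eqref{floor}, its perversity is at least $c+2s$. Hence $\kappa(f)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
Suppose that all curves in the family are $d$-connected. For a reducible curve $C'\cup C''$, the sum of the $\delta$-invariants is at least $C'\cdot C''\ge d$. By (ii), $B\setminus B'$ has codimension at least $d$. So $f$ is multiplicative, by Lemma \ref{integral} and Theorem \ref{A}.

Conversely, suppose that $\cC_y=C'\cup C''$ with $c=C'\cdot C''<d$. Choose the decomposition with $c$ minimal, so that $C'$ and $C''$ are connected. At each singular point, write the local equation as $g'g''=0$, where $g'$ and $g''$ define $C'$ and $C''$. Subtract a small general constant from each factor that is not a unit. The two deformed germs are smooth and transverse, and the number of their intersection points is the local intersection number of $C'$ and $C''$.

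By local versality, these deformations occur simultaneously in a fiber near $\cC_y$. Outside small balls around the singular points, the family is topologically trivial. So this fiber is a union of two smooth connected curves meeting transversally in $c$ points. Lemma \ref{lower} gives $\kappa(f)\ge1$.
\end{proof}

\subsection{Sharpness of the estimate}

\begin{corollary}\label{sharp}
Let $1\le c<d$. There is a locally versal family for which $f:\cC^{[d]}\to B$ is multiplicative outside a smooth subvariety of codimension $c$, and $\kappa(f)=\min\{c,d-c\}$.
\end{corollary}

\begin{proof}
Glue two smooth curves of genus two transversally at $c$ points. Let $B$ be an affine \'etale neighborhood of this curve in the moduli stack of stable curves. Shrink $B$ so that the reducible curves are exactly those over the smooth subvariety $Z$ where all $c$ nodes persist. Lemma \ref{integral} gives multiplicativity outside $Z$, and Lemma \ref{lower} gives the lower bound.

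After removing a proper closed subset of $Z$, we may take $Z$ to be a stratum. Theorem \ref{estimate}(2) and \eqref{simple} then give the upper bound.
\end{proof}

\begin{example}
The bound $\lfloor d/2\rfloor$ is also attained in the cohomology ring of a projective variety. Let $Y\to\PP^1$ be the blow-up of a point in $\PP^2\times\PP^1$, with exceptional divisor $E$. Then $E\in P_1H^2(Y)$, since $E$ vanishes on a general fiber. By Lemma \ref{stalk}(1), classes in $P_2H^4(Y)$ vanish on every fiber. As $E^2|_E\ne0$, the class $E^2$ has perversity at least $3$.

Perversity is additive for external products \cite[Proposition 2.1]{Z1}. So for $Y^r\to(\PP^1)^r$, which has $d=2r$, the class $E^{\otimes r}$ has perversity at most $r$ and its square has perversity at least $3r$. For odd $d$, multiply the total space by $\PP^1$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), 1977.
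\bibitem{AK} A. Altman, S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).
\bibitem{AF} G. Ancona, D. Fr\u{a}\c{t}il\u{a}, \emph{Ng\^o support theorem and polarizability of quasi-projective commutative group schemes}, \'Epijournal G\'eom. Alg\'ebrique (2024).
\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{CG} J. Cheeger, M. Gromov, \emph{Collapsing Riemannian manifolds while keeping their curvature bounded, I}, J. Differential Geom. 23 (1986).
\bibitem{dCHM} M. A. de Cataldo, T. Hausel, L. Migliorini, \emph{Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$}, Ann. of Math. 175 (2012).
\bibitem{DH} S. Diaz, J. Harris, \emph{Ideals associated to deformations of singular plane curves}, Trans. Amer. Math. Soc. 309 (1988).
\bibitem{FGvS} B. Fantechi, L. G\"ottsche, D. van Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. 8 (1999).
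\bibitem{GKM} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998).
\bibitem{HMMS} T. Hausel, A. Mellit, A. Minets, O. Schiffmann, \emph{$P=W$ via $\mathcal H_2$}, arXiv:2209.05429.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962).
\bibitem{MS} D. Maulik, J. Shen, \emph{The $P=W$ conjecture for $GL_n$}, Ann. of Math. 200 (2024).
\bibitem{MSY} D. Maulik, J. Shen, Q. Yin, \emph{Perverse filtrations and Fourier transforms}, Acta Math. 234 (2025).
\bibitem{MSY2} D. Maulik, J. Shen, Q. Yin, \emph{Multiplicative decomposition theorem via deformation quantizations}, arXiv:2612.10076.
\bibitem{MY} D. Maulik, Z. Yun, \emph{Macdonald formula for curves with planar singularities}, J. Reine Angew. Math. 694 (2014).
\bibitem{MiS} L. Migliorini, V. Shende, \emph{A support theorem for Hilbert schemes of planar curves}, J. Eur. Math. Soc. 15 (2013).
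\bibitem{MSV} L. Migliorini, V. Shende, F. Viviani, \emph{A support theorem for Hilbert schemes of planar curves, II}, Compos. Math. 157 (2021).
\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem{SY} J. Shen, Q. Yin, \emph{Topology of Lagrangian fibrations and Hodge theory of hyper-K\"ahler manifolds}, Duke Math. J. 171 (2022).
\bibitem{Sh} V. Shende, \emph{Hilbert schemes of points on a locally planar curve and the Severi strata of its versal deformation}, Compos. Math. 148 (2012).
\bibitem{WWY} B. Wang, S. Wang, C. Yu, \emph{Compatibility of perverse truncation of Ng\^o fibrations}, arXiv:2610.39945.
\bibitem{Z1} Z. Zhang, \emph{Multiplicativity of perverse filtration for Hilbert schemes of fibered surfaces}, Adv. Math. 312 (2017).
\bibitem{Z2} Z. Zhang, \emph{Multiplicativity of perverse filtration for Hilbert schemes of fibered surfaces, II}, Trans. Amer. Math. Soc. 374 (2021).
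\bibitem{PC} \emph{The $P=C$ conjecture for del Pezzo surfaces}, arXiv:2612.43144.
\end{thebibliography}
\end{document}
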